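\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{props}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\mm}{\mathbf{m}}
\DeclareMathOperator{\rf}{RF}

\title[Solvable groups with prescribed residual finiteness growth]
{An elementary family of solvable groups with prescribed residual finiteness growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Darbinyan's theorem says that every non-decreasing function bounded below by
$\exp(\varepsilon n\log n)$ is equivalent to the residual finiteness growth of a
two-generated solvable group of derived length $3$. We give a short proof that uses
only elementary group theory and lowers the threshold to $\exp(\varepsilon n)$. The
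group is generated by two explicit elements of a product of wreath products
$S_3\wr \zz/m\zz$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Consider a residually finite group $G$ with a finite generating set $X$. The
\emph{depth} $\rf_g$ of a non-trivial element $g\in G$ is the least order of a
quotient of $G$ in which $g$ survives. Following Bou-Rabee \cite{BR}, the
\emph{residual finiteness growth} of $G$ is
\[
\rf_G(n)=\max\{\rf_g \mid g\neq 1,\ |g|_X\le n\}.
\]
Write $f_1\preceq f_2$ if there is $C\in\nn$ with $f_1(n)\le Cf_2(Cn)$ for all $n$,
and $f_1\simeq f_2$ if this holds in both directions. The $\simeq$-class of $\rf_G$
does not depend on $X$.

Bou-Rabee and Seward \cite{BRS} proved that $\rf_G$ can grow arbitrarily fast.
Kharlampovich, Myasnikov and Sapir \cite{KMS} exceeded any given computable function
with finitely presented solvable groups of derived length $3$. Bradford
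\cite[Theorem 1.1]{Bra} realized, up to equivalence, every non-decreasing
\[
f(n)\ge \exp\big(cn(\log n)^2(\log\log n)^{1+\varepsilon}\big)
\]
that satisfies $f(n)^{C_1}\le f(C_2n)$ for some $C_1,C_2>1$; his groups are not
solvable. Darbinyan's theorem \cite[Theorem 1.1]{Dar} covers every non-decreasing
$f(n)\ge\exp(\varepsilon n\log n)$, with two-generated solvable groups of derived
length $3$. At the slower end, Vandeputte \cite{Van} constructed a group for which
$\rf_G$ is superpolynomial and subexponential.

Our purpose is to give a short proof of Darbinyan's theorem. The proof works under a
weaker hypothesis.

\begin{thm}[Theorem \ref{thm-main-copy}]\label{thm-main}
Let $f:\nn\to\nn$ be non-decreasing, and suppose that $f(n)\ge\exp(\varepsilon n)$
for some $\varepsilon>0$ and all large $n$. Then $\rf_G\simeq f$ for some
two-generated residually finite solvable group $G$ of derived length exactly $3$.
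\end{thm}

\begin{rem}[Sources of the construction]
Two-generated subgroups of products of finite groups of this kind go back to
B.~H.~Neumann \cite{Neu}. The plan of the proof is that of \cite{BRS,Bra}, where the
factors are alternating groups: a short element supported in a single factor gives
the lower bound, and the fact that all late factors look alike on a ball gives the
upper bound. Our factors come from Brieussel \cite[Section 2]{Bri}, who used finite
lamplighter groups with dihedral lamps, with the two lamp generators placed far
apart, to study random walks on solvable groups; see also Brieussel and Zheng
\cite{BZ}. We take lamp generators of orders $2$ and $3$, so that they can be merged
into one.
\end{rem}

\begin{rem}[What makes the proof short]
Three observations are added to that plan.
\begin{enumerate}
\item The group $S_3\wr\zz/m\zz$ has a self-centralizing minimal normal subgroup.
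This does the job that simplicity does for alternating groups, and it gives the depth
exactly (Proposition \ref{prop-depth}).
\item The orders $m6^m$ of these groups have consecutive ratios at most $12$. Hence
$f$ can be matched with no regularity assumption and no number theory.
\item The lamp generators of the $k$-th factor can be placed at distance $2^k$,
whatever $f$ is. In \cite{Bra} the distances are selected to avoid congruences that
make different factors interfere. Here the interference is triangular and can be
cancelled at the cost of a geometric series (Lemma \ref{lem-short}).
\end{enumerate}
In particular, we need none of the normal forms, periodicity conditions, depth
estimates for lamplighter groups or results on gaps between primes used in
\cite{Dar}. Nor do we need the theorems of Bertrand, Jordan and Stirling used in
\cite{Bra}. The proofs below quote no result from the literature.
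\end{rem}

\subsection{Plan of the paper}
Section \ref{sec-def} attaches a group $G_\mm$ to a sequence $\mm$ of integers.
Section \ref{sec-metric} contains two lemmas on short words in $G_\mm$. In Section
\ref{sec-proof} we compute the depths of certain elements and then choose $\mm$ in
terms of $f$.

\subsection{Notations and conventions}
We put $\nn=\{1,2,\dots\}$ and $[g,h]=ghg^{-1}h^{-1}$. Fix a $3$-cycle $\sigma$ and a
transposition $\tau$ in the symmetric group $S_3$, and let
$A_3=\langle\sigma\rangle$. Then $A_3$ is the centralizer of $\sigma$, and
$[\tau,y]=y^{-2}=y$ for all $y\in A_3$.

In the wreath product $S_3\wr\zz/m\zz=S_3^{\,m}\rtimes\langle t\rangle$, the factors
of the base group $S_3^{\,m}$ are indexed by \emph{sites} in $\zz/m\zz$. For
$y\in S_3$ and $i\in\zz$, we write $y_i$ for the element of the base group with entry
$y$ at the site $i \bmod m$ and trivial entries elsewhere. The shift $t$ has order
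$m$, and $ty_it^{-1}=y_{i+1}$. We use the same symbols for all $m$.

\section{Definition of the groups $G_\mm$}\label{sec-def}

Let $\mm=(m_k)_{k\in\nn}$ be a sequence of integers such that
\begin{equation}\label{eq-m}
m_1\le m_2\le\cdots\qquad\text{and}\qquad m_k\ge 2^{k+1}\ \text{ for all }k.
\end{equation}
Put
\[
W_k=S_3\wr\zz/m_k\zz,\qquad V_k=A_3^{\,m_k}\trianglelefteq W_k .
\]
The orders $|W_k|=m_k6^{m_k}$ are non-decreasing. Define
\[
G=G_\mm=\langle F,s\rangle\le\prod_{k\in\nn}W_k,
\qquad F=(\sigma_0\,\tau_{2^k})_{k\in\nn},\qquad s=(t)_{k\in\nn}.
\]
Let $\pi_k:G\to W_k$ be the projection to the $k$-th coordinate. The word length
$|\cdot|$ and the function $\rf_G$ will refer to the generating set $\{F,s\}$.

\subsection{Core properties of $G_\mm$}

The sites $0$ and $2^k$ are distinct modulo $m_k$, so $\sigma_0$ and $\tau_{2^k}$
commute in $W_k$. Therefore
\begin{equation}\label{eq-powers}
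\pi_k(F^3)=\tau_{2^k},\qquad \pi_k(F^4)=\sigma_0 .
\end{equation}
These two elements and $t$ generate $W_k$, so \emph{every $\pi_k$ is surjective}.

\begin{lem}\label{lem-solvable}
The group $G$ is residually finite and solvable of derived length $3$.
\end{lem}

\begin{proof}
Each $W_k$ is finite, and the series $W_k\ge S_3^{\,m_k}\ge V_k\ge 1$ has abelian
factors. So $G$ is residually finite and has derived length at most $3$. Its quotient
$W_1$ is not metabelian, since the commutators $[\tau_0,\sigma_0]=\sigma_0$ and
$[t,\tau_0]=\tau_1\tau_0$ do not commute.
\end{proof}

\begin{lem}\label{lem-minimal}
The subgroup $V_k$ is a minimal normal subgroup of $W_k$, and it is its own
centralizer in $W_k$.
\end{lem}

\begin{proof}
If $v\in V_k$ has an entry $y\ne1$ at the site $i$, then $[\tau_i,v]=y_i$, and the
shifts of $y_i$ generate $V_k$. This proves minimality. An element centralizing $V_k$
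lies in the base group, as otherwise it would conjugate $\sigma_0$ to a different
site. Each of its entries commutes with $\sigma$, so it lies in $V_k$. Conversely,
$V_k$ is abelian.
\end{proof}

\section{Two word-metric properties of $G_\mm$}\label{sec-metric}

First, a short non-trivial element is detected by an early coordinate. The argument
is the one in \cite[Lemma 2.2]{Bri} and \cite[Subsection 2.4]{Bra}.

\begin{lem}\label{lem-upper}
Let $g\in G\setminus\{1\}$ with $|g|\le n$, and let $2^k>2n$. Then $\pi_j(g)\ne1$ for
some $j\le k$. In particular, $\rf_g\le|W_k|$.
\end{lem}

\begin{proof}
Put $F_i=s^iFs^{-i}$. Moving the letters $s^{\pm1}$ to the right in a word of length
at most $n$ for $g$, we obtain an expression
\[
g=F_{i_1}^{\pm1}\cdots F_{i_r}^{\pm1}s^e,\qquad |i_1|,\dots,|i_r|,|e|\le n .
\]
Let $j\ge k$. The integer intervals $[-n,n]$ and $[2^j-n,2^j+n]$ are disjoint. Their
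union injects into $\zz/m_j\zz$, because $2^j+2n<2^{j+1}\le m_j$. Hence the elements
$\pi_j(F_i)=\sigma_i\tau_{2^j+i}$ with $|i|\le n$ have order $6$ and pairwise
disjoint supports. Also $|e|<m_j$. It follows that $\pi_j(g)=1$ if and only if $e=0$
and the exponent sum of each $F_i$ in our expression is divisible by $6$.

This condition is the same for all $j\ge k$. So if $\pi_1(g),\dots,\pi_k(g)$ were
trivial, then every coordinate of $g$ would be trivial.
\end{proof}

Second, each coordinate supports a short element. Let $z_k\in\prod_jW_j$ be the
element whose $k$-th coordinate is $\sigma_0$ and whose other coordinates are trivial.

\begin{lem}\label{lem-short}
For every $k\in\nn$ we have $z_k\in G$ and $|z_k|\le2^{k+4}$.
\end{lem}

\begin{proof}
The element $c_k=[s^{-2^k}F^3s^{2^k},F^4]$ of $G$ has length at most $2^{k+2}+14$.
By \eqref{eq-powers},
\[
\pi_j(c_k)=[\tau_{2^j-2^k},\sigma_0]=
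\begin{cases}
\sigma_0&\text{if $m_j$ divides $2^j-2^k$,}\\
1&\text{otherwise.}
\end{cases}
\]
The first case holds for $j=k$. The second holds for all $j>k$, since then
$0<2^j-2^k<m_j$. Thus $c_k\in z_k\langle z_1,\dots,z_{k-1}\rangle$, and induction on
$k$ gives
\[
\langle c_1,\dots,c_k\rangle=\langle z_1,\dots,z_k\rangle .
\]
This group is abelian of exponent $3$. Hence $z_k=c_1^{e_1}\cdots c_k^{e_k}$ for some
$e_j\in\{-1,0,1\}$, and
\[
|z_k|\le\sum_{j=1}^k(2^{j+2}+14)\le2^{k+3}+14k\le2^{k+4}.\qedhere
\]
\end{proof}

\section{Prescribing the residual finiteness growth: proof of Theorem \ref{thm-main}}
\label{sec-proof}

\subsection{Computing $\rf_g$ for $g=z_k$}

\begin{props}\label{prop-depth}
For every $k\in\nn$ we have $\rf_{z_k}=|W_k|$.
\end{props}

\begin{proof}
Since $\pi_k(z_k)\ne1$, we have $\rf_{z_k}\le|W_k|$.

Regard $V_k$ as a subgroup of $\prod_jW_j$, supported in the $k$-th coordinate. The
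group $G$ acts on it by conjugation through the surjection $\pi_k$. By Lemma
\ref{lem-minimal}, the $G$-conjugates of any non-trivial element of $V_k$ generate
$V_k$. As $z_k\in G\cap V_k$, it follows that $V_k$ is contained in $G$ and is a
minimal normal subgroup of $G$.

Now let $N\trianglelefteq G$ have finite index, with $z_k\notin N$. By minimality,
$N\cap V_k=1$. Then $[N,V_k]\le N\cap V_k=1$, so $\pi_k(N)\le V_k$ by Lemma
\ref{lem-minimal}. Thus $NV_k\le\pi_k^{-1}(V_k)$, and
\[
[G:N]=[G:NV_k]\cdot[NV_k:N]\ge[W_k:V_k]\cdot|V_k|=|W_k|.\qedhere
\]
\end{proof}

\subsection{Specification of the sequence $\mm$}

\begin{thm}[Theorem \ref{thm-main}]\label{thm-main-copy}
Let $f:\nn\to\nn$ be non-decreasing, and suppose that $f(n)\ge\exp(\varepsilon n)$
for some $\varepsilon>0$ and all large $n$. Then $\rf_G\simeq f$ for some
two-generated residually finite solvable group $G$ of derived length exactly $3$.
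\end{thm}

\begin{proof}
Choose $K\in\nn$ so large that $f(Kn)\ge72^n\ge2n\,6^{2n}$ for all $n\in\nn$. Let
$m_k$ be the largest integer such that $m_k6^{m_k}\le f(K2^k)$. The choice of $K$,
applied with $n=2^k$, gives $m_k\ge2^{k+1}$. The sequence $(m_k)$ is non-decreasing
because $f$ is. So \eqref{eq-m} holds, and we let $G=G_\mm$. By Lemma
\ref{lem-solvable}, it remains to estimate $\rf_G$.

Since $(m+1)6^{m+1}\le12\,m6^m$ for all $m\ge1$, the maximality of $m_k$ gives
\begin{equation}\label{eq-match}
|W_k|\le f(K2^k)\le12\,|W_k| .
\end{equation}
Given $n\in\nn$, take $k$ with $2n<2^k\le4n$. By Lemma \ref{lem-upper} and
\eqref{eq-match},
\[
\rf_G(n)\le|W_k|\le f(K2^k)\le f(4Kn).
\]
By Lemma \ref{lem-short}, $|z_k|\le2^{k+4}\le64n$. Therefore, by \eqref{eq-match} and
Proposition \ref{prop-depth},
\[
f(n)\le f(K2^k)\le12\,|W_k|=12\rf_{z_k}\le12\rf_G(64n).
\]
Hence $\rf_G\simeq f$.
\end{proof}

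\end{document}
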